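# Crowds Pay Their Own Way: Constant-Time Range Search with Almost No Redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to store a set $X$ of $n$ integers from $[m]=\{0,\dots,m-1\}$ so as to answer two queries:

- $\mathtt{find}(a,b)$ returns an element of $X\cap[a,b]$, or says that there is none;
- $\mathtt{report}(a,b)$ lists the $k$ elements of $X\cap[a,b]$ in order.

Any solution needs $B(n,m)=\lceil\log\binom mn\rceil$ bits. The smallest known structure with optimal query times, $O(1)$ and $O(1+k)$, uses $O(n\log^\alpha(m/n))$ further bits, for any constant $\alpha>0$ [Goswami, Grønlund, Larsen, and Pagh, 2015]. We achieve the same worst-case times on the word RAM in

$$B(n,m)+O\big(\min\{\,n+\log m,\ m^{\alpha}\,\}\big)$$

bits, for all $n\le m/2$. In polynomial universes the redundancy thus falls from superlinear to $n^\alpha$, a bound previously known for membership queries.

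We also determine the space complexity of static *range filters*. With query length at most $L$, false positive rate $\varepsilon$, and $m\ge 4nL/\varepsilon$, it is $n\log(L^{1-\varepsilon}/\varepsilon)\pm O(n+\log m)$ bits, and it is attained with constant query time.

## 1 Introduction

Range search in one dimension is among the most basic problems on ordered sets. For a set $X\subseteq[m]$ of $n$ *keys*, it asks for the queries $\mathtt{find}$ and $\mathtt{report}$ defined above. The second reduces to $2k+1$ calls of the first, by recursing on both sides of each key found. We work on the RAM with word size $w=\Theta(\log m)$ and the usual arithmetic and bitwise operations. Logarithms are binary, and space bounds include all lookup tables.

The approximate version of the problem is widely used in storage systems [4, 7, 8]. A *range filter* receives an interval of length at most $L$. It must answer "yes" if the interval contains a key. For each fixed empty interval, it may answer "yes" with probability at most $\varepsilon$.

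The space that an exact structure uses beyond $B(n,m)$ bits is its *redundancy*. Range search lies between two problems whose redundancies are very different. For the harder one, rank, there are strong lower bounds. Constant time requires $m/\mathrm{polylog}(m)$ redundant bits on dense sets [23], and it is impossible in $n\,\mathrm{polylog}(n)$ space when $m=n^{1+\Theta(1)}$ [22]. Corresponding upper bounds appear in [14, 20, 21]. For the easier one, membership, $n^\alpha$ redundant bits suffice in polynomial universes. Yu [24] proved this with constant expected time, and Hu, Liang, Yu, Zhang, and Zhou [17] with constant worst-case time.

For range search itself, Alstrup, Brodal, and Rauhe [1] obtained constant time in $O(n)$ words. Goswami, Grønlund, Larsen, and Pagh [13] lowered the space to $n\log(m/n)+O(n\log^\alpha(m/n))$ bits by using weak prefix search [2]. They also placed the optimal size of a constant-time range filter between

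$$n\log\frac{L^{1-O(\varepsilon)}}{\varepsilon}-O(n)\qquad\text{and}\qquad n\log\frac L\varepsilon+O\Big(n\log^\alpha\frac L\varepsilon\Big).$$

Grafite [4] reduces the last term to $O(n)$, but gives up constant time. To our knowledge, two questions have remained open. Can constant-time range search be as compact as membership, or even have redundancy $O(n)$? And what is the optimal size of a range filter?

We answer both. Constant-time range search needs only $O(n+\log m)$ redundant bits in every universe, and only $O(n^\alpha)$ in polynomial universes (Theorem 3.1). A range filter needs $n\log(L^{1-\varepsilon}/\varepsilon)$ bits up to an additive $O(n+\log m)$, and constant time costs nothing more (Corollary 3.2). For constant $\varepsilon$ and growing $L$, this improves even the leading term of the bounds above. The same method gives predecessor search in polynomial universes with optimal time and redundancy $n^\alpha$. We do not obtain sublinear redundancy in superpolynomial universes, and we do not optimize construction time.

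Our starting point is the scheme of Grossi, Orlandi, Raman, and Rao [14] for rank and select. It cuts the universe into Elias-Fano superblocks and finishes the *slim* ones by a constant-time local search. The *fat* ones are handled together on a rescaled universe, where superlinear space buys constant time. For rank, that extra space is unavoidable. We show that for range search it can be taken out of $B(n,m)$ itself: a key needs a large index only if it lies deep inside a crowded region, and then it has a correspondingly short encoding.

The compressibility of clustered keys is familiar from data-aware dictionaries [15], and Yu [24] used wasteful encodings for improbable inputs. To go below linear redundancy we also adapt coding tools from [5, 17, 21, 24], which we credit where they appear.

## 2 Range Filters Revisited

We first collect some known results, and then show that the size of range filters is governed by the exact problem.

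**Standard tools.** The operations in (F1)–(F5) take constant worst-case time.

- **(F1)** A bitvector of length $N$ supports rank and select in $O(N+w)$ bits [3, 19].
- **(F2)** A dictionary of $N$ entries of $O(w)$ bits fits in $O(N+1)$ words [11].
- **(F3)** A minimal perfect hash function for $N$ arguments of $O(w)$ bits fits in $O(N+w)$ bits [16]. Hence a function on $N$ arguments with $v$-bit values fits in $Nv+O(N+w)$ bits. On other arguments the output is arbitrary.
- **(F4)** For $N$ keys of equal length at most $w$, an index of $O(Nw^{1/3}+w)$ bits maps every prefix of a key to the ranks of the first and last keys with that prefix [2]. On other strings the output is arbitrary.
- **(F5)** An array of $N\le 2^{O(w)}$ elements of $[q]$, where $\log q=O(w)$, supports access in $N\log q+O(w^2)$ bits [5].
- **(F6)** Predecessor search among $N$ keys from $[Q]$, where $Q\le 2^w$, takes $O(\log(2+\log(Q/N)/\log w))$ time in $O(N)$ words [22].
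- **(F7)** For all large $x$, the interval $[x,x+x^{2/3}]$ contains a prime [18].

The *Elias-Fano encoding* [6, 9] of $t$ sorted $h$-bit keys writes the differences of their top $\lfloor\log t\rfloor$ bits in unary, and the other bits verbatim. With (F1), it takes $t(h-\log t)+O(t+w)$ bits. In constant time it returns the $i$th key, or the range of keys with given top bits.

**Exact versus approximate search.** The first part of the next theorem uses universe scaling in the manner of [14]: only the occupied parts of the universe keep a name. The second part sharpens the encoding argument of [13].

**Theorem 2.1.** *Let $0<\varepsilon<1$, and let $1\le L\le m$ be an integer.*

1. *Suppose that any $t$ keys from $[nL]$ can be stored in $t\log(nL/t)+O(t+w)$ bits with constant-time $\mathtt{find}$. Then there is a constant-time range filter of $n\log(L^{1-\varepsilon}/\varepsilon)+O(n+w)$ bits.*
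2. *If $m\ge4nL/\varepsilon$, every range filter needs at least $n\log(L^{1-\varepsilon}/\varepsilon)-3n$ bits, even with unbounded time and free random bits.*

*Proof.* (1) Cut $[m]$ into *windows* of length $L$. Let $\mathcal W$ consist of the occupied windows and their neighbours, so $|\mathcal W|\le3n$. Store a minimal perfect hash function for $\mathcal W$, and a bitvector marking the images of the occupied windows. Rank on this bitvector gives each occupied window a distinct *name* in $[n]$.

With each name, store a fingerprint of its window, of at most $\lceil\log(2/\varepsilon)\rceil$ bits, using a random universal hash function with collision probability at most $\varepsilon/2$. A window is *accepted* if its image is marked and its fingerprint matches. A window of $\mathcal W$ is accepted exactly when it is occupied. Any other window is accepted with probability at most $\varepsilon/2$.

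Next choose $r=\lceil\varepsilon n\rceil$ cyclically consecutive keys, starting at a uniformly random key. They span at most two intervals of $[m]$, which we call *blurred* and store explicitly. Replace each of the other $n-r$ keys by its window's name and its offset in the window. Store these elements of $[nL]$ exactly, in at most $(1-\varepsilon)n\log L+O(n+w)$ bits. The total space is as claimed.

A query meets at most two windows, which are adjacent. We answer "yes" if it meets both an accepted window and a blurred interval. We also answer "yes" if the exact structure finds a key in the part of an accepted window covered by the query. Otherwise we answer "no". There are no false negatives.

Consider an empty query. If it meets no occupied window, an error requires a wrongly accepted window, which has probability at most $\varepsilon$. Otherwise all its windows lie in $\mathcal W$, and an error requires that it meet a blurred interval. The query lies in one gap of $X$, and that gap is blurred with probability at most $(r-1)/n<\varepsilon$.

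(2) Take $n$ disjoint segments of length $D=\lfloor m/n\rfloor\ge\max\{4L,L/\varepsilon\}$. Independently in each segment $i$, choose a uniform key $x_i$, avoiding the first and last $L$ positions. Its entropy is at least $\log(D/2)$.

The memory and the random bits determine the set $K_i$ of all $y$ such that $[y,y+L)$ lies in segment $i$ and is answered "yes". We have $x_i\in K_i$ and $\mathbb E|K_i|\le L+\varepsilon D\le2\varepsilon D$. Call $x$ *sharp* if $x-L+1,\dots,x\in K_i$ and $x+1\notin K_i$. There are at most $|K_i|/L$ sharp points. Since $[x_i+1,x_i+L]$ is empty, $x_i$ is sharp with probability at least $1-\varepsilon$.

Spend one bit to say whether $x_i$ is sharp. By Jensen's inequality, the entropy of $x_i$ given the memory and the random bits is then at most $1+\log(2\varepsilon D)-(1-\varepsilon)\log L$. Subtracting this from $\log(D/2)$ and summing over $i$ bounds the memory size from below. ∎

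## 3 Building Blocks and Main Result

We now state our main result, and then present the tools used in Section 5.

**Theorem 3.1.** *Let $\alpha>0$ be a constant. A set of $n$ keys from $[m]$ can be stored so that $\mathtt{find}$ takes $O(1)$ and $\mathtt{report}$ takes $O(1+k)$ worst-case time, using*

1. *$B(n,m)+O(n+\log m)$ bits, for every $n$;*
2. *$B(n,m)+O(m^\alpha)$ bits, for $1\le n\le m/2$.*

*Within the second space bound, predecessor search can be supported in $O(\log(2+\log(m/n)/\log\log m))$ time.*

By [22], this predecessor time is optimal in polynomial universes, even with $O(n)$ words. Theorem 4.3 below is a form of part 1 that supplies the hypothesis of Theorem 2.1, so we obtain the following.

**Corollary 3.2.** *There is a constant-time range filter of $n\log(L^{1-\varepsilon}/\varepsilon)+O(n+\log m)$ bits. For $m\ge4nL/\varepsilon$, this is optimal up to the additive term.*

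In the rest of this section and in Section 5, we take $w=\lceil\log m\rceil$ and assume that it is large. We fix a small constant $0<\gamma\le1/2$ and put

$$\delta=2^{-3w},\qquad \kappa=\lfloor\gamma w/\log w\rfloor .$$

A table is *small* if it has $2^{O(\gamma w)}$ bits, with an absolute constant in the exponent. We use $w^{O(1)}$ small tables in all, so a suitable $\gamma$ makes their total size $O(m^\alpha)$.

**Blind search.** The *profile* of a sorted set lists the lengths of the longest common prefixes of adjacent keys. It determines the shape of the binary trie of the set. The next lemma is the succinct string B-tree of [14], which builds on [10].

**Lemma 3.3.** *Assume constant-time access to $t$ sorted keys of $h\le w$ bits. If $t\le\kappa$, their profile and small tables suffice to rank any integer among them in constant time. If $t\le w^{O(1)}$, the same holds with an index of $3t\log w$ bits in place of the profile.*

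*Proof.* For $t\le\kappa$, the profile has $O(\gamma w)$ bits. Descend the trie by table lookup, consuming $\lfloor\gamma w\rfloor$ query bits at a time and testing only the branching positions. This reaches a key whose common prefix with the query is longest. Compare that key with the query. The profile, the index of the key, the mismatch position, and the result of the comparison determine the rank.

For larger $t$, use a B-tree of fan-out $\kappa$ and constant height, storing only the profile of each node. This takes at most $2t\lceil\log w\rceil$ bits. ∎

**Changing the radix.** A *code* for a family of objects is an injection into a product $[A_1]\times\dots\times[A_r]$, where $r\le w^{O(1)}$ and $\log A_i=O(w)$. The coordinates are its *digits*, and its *size* is $\prod A_i$. Strings of $f\le w^{O(1)}$ bits have a code of size $2^f$, and concatenating codes multiplies their sizes. The next two lemmas recast techniques of [5, 21, 24].

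**Lemma 3.4.** *Let $A_1,\dots,A_r$ and $C_1,\dots,C_s$ be two lists of radices as above. Suppose that $C_j\ge2^w$ for $j\ge2$, and $\prod C_j\ge(1+\delta)\prod A_i$. Then $\prod[A_i]$ injects into $\prod[C_j]$ so that each input digit can be decoded in constant time, using a table of $O(r)$ words.*

*Proof.* Let $\eta=\delta^2=2^{-6w}$. Lay the input digits along the real line from $0$, with lengths $\log A_i+4\eta$. Lay the output digits along the same line, with lengths $\log C_j$. Since $4\eta r\le\log(1+\delta)$, the input ends no later than the output.

From left to right, select *cuts* that are alternately input boundaries and output boundaries. Each is the first boundary of its kind at least $6w$ beyond the previous cut, or beyond $0$. Keep the cuts that lie at least $6w$ before the end of the input. If there are none, the input is an $O(w)$-bit number, and we write it directly. Otherwise the cuts divide the input into *pieces* of length between $6w$ and $O(w)$. Give a piece of length $y$ the radix $\lfloor2^y\rfloor\ge(1-\eta)2^y$.

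The input cuts divide the input digits into groups, each covering at most two pieces. As $(1-\eta)^22^{4\eta}\ge1$, the value of a group can be written on its pieces. The output cuts likewise group the output digits, the last group stopping at the first boundary at or after the end of the input. An output group has $O(1)$ digits, covers at most two pieces, and is large enough to hold their values. An input digit is therefore recovered from at most two output groups, by $O(1)$ arithmetic operations with stored constants. ∎

**Lemma 3.5.** *Suppose that at most $2^{\gamma w}$ families, indexed by $\varphi$, have codes of sizes $W_\varphi$. Their disjoint union has a code of size at most $(1+2\delta)\sum W_\varphi$, consisting of one header digit followed by $w$-bit words. With small tables, $\varphi$ and any original digit can be decoded in constant time.*

*Proof.* Let $W=\sum W_\varphi$. If $W<2^{5w}$, use the header alone, giving $W_\varphi$ consecutive values to $\varphi$. Otherwise choose $M$ with $2^{4w}\le W/2^{Mw}<2^{5w}$, and give $H_\varphi=\lceil(1+\delta)W_\varphi/2^{Mw}\rceil$ consecutive header values to $\varphi$. Lemma 3.4 embeds the code of $\varphi$ into $[H_\varphi]\times[2^w]^M$. The total size is at most $(1+\delta)W+2^{\gamma w}2^{Mw}\le(1+2\delta)W$.

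Finding $\varphi$ is a predecessor search among at most $2^{\gamma w}$ thresholds of $O(w)$ bits. A trie of fan-out $2^{\lfloor\gamma w\rfloor}$, with the answer stored in each empty child slot, is small and has constant depth. ∎

**Retrieval next to an array.** Hu et al. [17] discovered that a partial function can be stored with essentially no waste, and without its domain, if an ordinary array is stored together with it. We give a short version of their augmented retrieval, based on the Fourier butterfly.

**Lemma 3.6.** *Let $V=2^v\le 2^w$, let $q>V^3$ be an odd prime of $O(w)$ bits, and let $I\subseteq[V]$. A function $f:I\to\mathbb F_q$ and an array of $vV$ elements of $\mathbb F_q$ can be stored in $|I|+vV$ field elements and a small table. Any array entry, and $f(a)$ for any $a\in I$, can be read in constant time.*

*Proof.* Use variables $c_j[a,i]$ for $0\le j\le v$, $a\in[2^j]$, and $i\in[2^{v-j}]$. Fix $c_0[0,i]=0$ for $i\ge|I|$, and store the other $|I|+vV$ variables. Index the array as $A_j[a,i]$, with $j\ge1$. For an element $\omega$ chosen below, and with $a'=a\bmod2^{j-1}$, we require

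$$A_j[a,i]=c_j[a,i]-c_{j-1}[a',i]-\omega^{a2^{v-j}}c_{j-1}[a',i+2^{v-j}],$$

and $f(a)=c_v[a,0]$ for $a\in I$. These equations are the query algorithm. Any needed power of $\omega$ is a product of $O(1/\gamma)$ entries of a small table.

The array equations determine each level from the previous one. So the values $c_v[a,0]$, $a\in I$, are an affine function of the $|I|$ free variables of level $0$. Its linear part is a square matrix whose determinant is a polynomial in $\omega$ of degree at most $vV^2<q$.

Substitute for $\omega$ a primitive $V$th root of unity from an extension of $\mathbb F_q$, and take $A=0$. Let $P(x)=\sum_ic_0[0,i]x^i$. By induction, $c_j[a,\cdot]$ lists the coefficients of $P$ modulo $x^{2^{v-j}}-\omega^{a2^{v-j}}$. Thus $c_v[a,0]=P(\omega^a)$, and the matrix is an invertible Vandermonde matrix.

The determinant is therefore a nonzero polynomial, and some $\omega\in\mathbb F_q$ is not a root of it. For that $\omega$, the equations have a solution. ∎

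## 4 Main Ideas for Achieving Linear Redundancy

In this section we prove the first part of Theorem 3.1, without the tables of Section 3. We round $m$ up to $2^u$, which costs at most one bit per key, and assume only that $u\le w$.

### 4.1 Overview of the structure

We identify a prefix with a node of the binary trie over $[m]$. As in [1, 13], it suffices to support one operation: given a node $p$, return $O(1)$ keys of $X$ that include the smallest and largest keys below $p$, if there are any. Indeed, let $p$ be the longest common prefix of $a<b$. If $[a,b]$ contains a key, then it contains the largest key below $p0$ or the smallest key below $p1$. For $a=b$ we use the leaf $a$.

This operation can be answered separately on the two parts of a partition of $X$. Let $\lambda=\min\{u,\lceil\log n\rceil+\lceil\sqrt w\rceil\}$. Below each node of depth $\lambda$, pair up consecutive keys, leaving at most one unpaired. Let $X_1$ be the paired keys and $X_2$ the others.

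For $X_1$, store the smaller key of each pair in Elias-Fano form, and only the last $u-\lambda$ bits of the larger one. This gives constant-time access by rank in

$$|X_1|\big(\log(m/n)-\sqrt w/2\big)+O(n+w)$$

bits. The saving pays for the index (F4), which answers our operation. Ranks outside the valid range are ignored. Hence $X_1$ costs at most $|X_1|\log(m/n)+O(n+w)$ bits.

From now on we consider only $X_2$. Let $d=\max\{0,\lfloor\log(n/w)\rfloor\}$. The nodes of depth $d$ are the *superblocks*. A node is *fat* if more than $w^c$ keys lie below it, where $c\ge2$ is a constant fixed later. A *bucket* is a nonempty node of depth at least $d$ that is not fat, and is either a superblock or the child of a fat node. Every key lies in exactly one bucket. If that bucket has depth $d+e$, we call $e$ the *excess* of the bucket and of its keys.

Each depth has at most $n/w^c$ fat nodes. So there are at most $2n/w^c$ buckets of each excess $e\ge1$. Altogether there are $O(n/w+1)$ buckets, fat nodes, and nodes of depth at most $d$. We keep the nonempty ones in a dictionary (F2), with their extreme keys and a pointer for each bucket. This takes $O(n+w)$ bits.

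Every other nonempty node lies inside a bucket. It remains to search a bucket, and to find the right one.

### 4.2 Searching a bucket

**Lemma 4.1.** *A bucket of height $h$ with $t$ keys supports predecessor and successor search in constant time, using $t(h-\log t)+O(t+w)$ bits.*

*Proof.* The keys of $X_2$ have distinct prefixes of length $\lambda$. Within the bucket they are therefore distinguished by their first $g=\min\{h,\lambda-d\}=O(\sqrt w)$ bits. Use the Elias-Fano encoding, splitting each low part into a *middle* of $g-\lfloor\log t\rfloor$ bits and a *tail*. Keep the middles in their own packed array, with one separator bit each.

The top bits of a query select a range of keys, in which the middles strictly increase. For $b=\lceil\sqrt w\rceil$ and each $j\ge1$, keep a packed copy of every $b^j$th middle. There are $O(1)$ such arrays because $t\le w^c$, and they take $O(t+w)$ bits.

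Search the selected range from the sparsest array down. Each step compares the query with $O(b)$ consecutive entries. These occupy $O(w)$ bits, so parallel comparison takes constant time [12]. At most one key agrees with the query on the first $g$ bits, and we compare its tail directly. ∎

Let $N_e$ be the number of keys of excess $e$. By convexity, $N$ keys in at most $J$ buckets of height $h$ contribute at most $N(h+\log(J/N))$ to the sum of the terms $t(h-\log t)$. For $e=0$, this is $N_0\log(m/N_0)$. For $e\ge1$, we have $J=2n/w^c$, $h=u-d-e$, and $2^d\ge n/(2w)$, so it is at most

$$N_e\big(\log(m/N_e)-e-(c-1)\log w+2\big).$$

The inequality $x\log(y/x)\le y$, with $y=n2^{-e/2}$, gives $N_e\log(n/N_e)\le N_ee/2+n2^{-e/2}$. All the buckets together therefore take at most

$$|X_2|\log\frac mn+O(n+w)-\sum_{e\ge1}N_e\Big(\frac e2+(c-1)\log w\Big)\tag{1}$$

bits. The last sum is what we may spend on finding the buckets.

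### 4.3 Finding the bucket

We use the rounding of depths from [1, 2], but let its base grow with the excess of the key.

**Lemma 4.2.** *There is an index that, given a nonempty node inside a bucket of positive excess, returns in constant time five numbers, one of which is that excess. It uses $O(n)$ bits, plus $O(\log w+\sqrt e\log(e+1))$ bits for each key of excess $e\ge1$. The constants do not depend on $c$.*

*Proof.* Let $s_0=1$ and $s_i=2^{2^i}$ for $i\ge1$. *Scale* $i$ is the interval $[s_i,s_{i+1})$. Its base is $b_i=\max\{2,\sqrt{s_i}\}$, so that $s_{i+1}\le b_i^4$.

A key whose excess $e$ lies in scale $i$ *registers* its prefixes of length $d+\ell\le u$ for the following values of $\ell$:

- every $s_{i'}\ge e$;
- for $r=0,1,2,3$, the first $b_i$ multiples of $b_i^r$ that are at least $e$, as far as they lie in scale $i$.

Since $\ell\ge e$, a registered prefix determines its bucket. For each scale $i'$, one function (F3) maps the prefixes registered with $\ell$ in that scale to their excess. Its values have $\log s_{i'+1}=2^{i'+1}$ bits.

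The costs of a key's entries of the first kind form a geometric series with sum $O(\log w)$. Its at most $4b_i$ entries of the second kind cost $O(\sqrt e\log(e+1))$ bits. The additive $O(w)$ per function sums to $O(n)$, since the index is needed only when $n>w^c$.

For a query node of depth $d+j$, with $j$ in scale $i$, evaluate the function of scale $i$ on the prefixes given by

$$\ell=s_i\qquad\text{and}\qquad \ell=b_i^r\lfloor j/b_i^r\rfloor\quad(r=0,1,2,3).$$

Take a key below the node, and let $e\le j$ be its excess. If $e\le s_i$, that key registered the first prefix.

Otherwise $e$ lies in scale $i$. Take the largest $r\le3$ with $b_i^r\lfloor j/b_i^r\rfloor\ge e$. Then $[e,j]$ contains no multiple of $b_i^{r+1}$; for $r=3$ this holds because $0<e\le j<b_i^4$. So $[e,j]$ contains fewer than $b_i$ multiples of $b_i^r$, and the key registered all of them. ∎

Given a node that is not in the dictionary, we try excess $0$ and the five candidates. For each, we look up the corresponding ancestor and search it if it is a bucket. Only true keys are returned, so wrong candidates do no harm.

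Finally, $O(\sqrt e\log(e+1))\le e/2+O(1)$. For a large enough constant $c$, the negative sum in (1) thus pays for Lemma 4.2 up to $O(n)$ bits. We have proved the following.

**Theorem 4.3.** *With word size $w=\Omega(\log m)$, any $n$ keys from $[m]$ can be stored in $n\log(m/n)+O(n+w)$ bits so that $\mathtt{find}$ takes constant worst-case time.*

## 5 From Linear to Polynomially Small Redundancy

We now apply the division into slim and fat parts a second time. Blocks with about the expected number of keys are stored with almost no loss. All other blocks are so improbable that they can pay for pointers, and the fattest can pay for Theorem 4.3.

### 5.1 Overview and space budget

We return to $w=\lceil\log m\rceil$. If $n\le w^9$, a sorted array with Lemma 3.3 already fits in $O(m^\alpha)$ bits. So assume that $w^9<n\le m/2$, and let $z_0=n/(m-n)\le1$.

Choose a prime $q_0\in(2^{3w},2^{3w+1})$. By (F7), there is a prime $q_1$ between $q_0/z_0$ and $(1+2^{-w})q_0/z_0$. Put $z=q_0/q_1$. Let $Q$ be the power of two for which

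$$\mu=\frac{Qz}{1+z}\in[w^8,2w^8).$$

Cut the universe into *blocks* of length $Q$, padding the last one. There are $O(n/w^8)$ blocks. With $Z=(1+z)^Q$, we give a block containing $t$ keys a *budget* of

$$\beta(t)=\log\big(Zz^{-t}\big)$$

bits. The budgets sum to at most $(m+Q)\log(1+z)+n\log(1/z)$. Here $Q\log(1+z)=O(w^8)$, and replacing $z$ by $z_0$ lowers the rest by at most $O(1)$. Moreover, $\binom mnz_0^n$ is a largest term in the expansion of $(1+z_0)^m$, so $(1+z_0)^mz_0^{-n}\le(m+1)\binom mn$. Therefore

$$\sum_{\text{blocks}}\beta(t)\le B(n,m)+O(w^8).\tag{2}$$

We will store each block within $O(2^{-w})$ bits of its budget.

### 5.2 Coding a block

**Lemma 5.1.** *For each $t\le\min\{Q,w^{12}\}$, the $t$-subsets of $[Q]$ have a code that supports rank and select in constant time with small tables. It consists of one header digit followed by $w$-bit words. The sizes $W(t)$ of these codes satisfy*

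$$\sum_tW(t)\,y^t\le(1+2^{-2w})(1+y)^Q\qquad\text{for all }0<y\le2z .$$

*Proof.* Let $h$ be the largest integer with $2^hz\le w^{-4-4/\gamma}$, or $0$ if that integer is negative. Cut the block into *cells* of length $2^h$. Their number is at least $w^8$ and at most $w^{O(1)}$. We first give a code for a cell with $t\le w^{12}$ keys. For $t=0$, it has size $1$.

*Cells with $1\le t\le\kappa$.* There are at most $w^t\le2^{\gamma w}$ profiles. Fix one that occurs, and let $\Lambda$ be the sum of its entries. The profile fixes the shape of the trie and the labels of the edges leaving branching nodes. The sets with this profile correspond exactly to the labellings of the remaining edges. Call such a label *shared* if its edge lies above two or more keys. There are at most $\Lambda$ shared labels, and the other labels form one contiguous tail per key.

If $\Lambda\le8w$, store the shared labels followed by the tails. The size of this code equals the number of sets with the profile. A key is rebuilt from its tail and $O(1/\gamma)$ table lookups, which supply its branching bits and put each chunk of $\lfloor\gamma w\rfloor$ shared labels in place.

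If $\Lambda>8w$, then either the odd or the even entries of the profile sum to more than $4w$. These entries describe disjoint pairs of adjacent keys. Store all keys verbatim, except that the second key of each pair omits the prefix it shares with the first. Offsets depend only on the profile, so access takes constant time. Over all such profiles, these codes have total size at most

$$w^t\,2^{th-4w}\le w^t\,t^t\,2^{-4w}\binom{2^h}t\le\delta\binom{2^h}t .$$

Lemma 3.5 joins the profiles into one code of size $(1+O(\delta))\binom{2^h}t$, and Lemma 3.3 supplies rank.

*Cells with $t>\kappa$.* This requires $h>0$. Store the sorted keys and the index of Lemma 3.3, in a code of size at most $(2^hw^3)^t$. For $y\le2z$, we have $2^hw^3y\le w^{-4/\gamma}$, and hence

$$\sum_{t>\kappa}(2^hw^3y)^t\le2\cdot2^{-4w}\le\delta .$$

The generating function of the code sizes for one cell is thus at most $(1+O(\delta))(1+y)^{2^h}$.

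*Combining the cells.* As in [21], build a tree of constant height over the cells, whose fan-outs are powers of two not exceeding $\sqrt w$. A node with $t\le w^{12}$ keys distributes them among its children in $2^{O(\sqrt w\log w)}\le2^{\gamma w}$ ways. For each distribution, concatenate the codes of the children. Then join the distributions by Lemma 3.5.

Tables indexed by the distribution give the partial sums, the child holding the $i$th key, and the positions of each child's digits. Reading a digit of a child takes $O(1)$ reads of digits of its parent, so rank and select take constant time. The tables depend only on the level and on $t$.

The generating function of a node is at most $1+2\delta$ times the product of those of its children. The tree has $w^{O(1)}$ nodes, and $(1+O(\delta))^{w^{O(1)}}\le1+2^{-2w}$. ∎

### 5.3 Assembling the pieces

Call a block *regular* if its number of keys lies between $t_-=\lceil\mu-w^5\rceil$ and $t_+=\lfloor\mu+w^5\rfloor$. Regular blocks are nonempty.

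**Lemma 5.2.** *An irregular block with $t$ keys can be stored in $\beta(t)-\Omega(w^2)$ bits, given $t$, with constant-time $\mathtt{find}$.*

*Proof.* Suppose that $t\le w^{12}$. The code of Lemma 5.1 fits in $\log W(t)+1$ bits. Apply that lemma with $y=z\exp(\theta)$, where $|\theta|=w^5/(2\mu)$ and $\theta$ has the sign of $t-\mu$. Since $\exp(\theta)-1\le\theta+\theta^2$, we get

$$\frac{W(t)z^t}{Z}\le2\exp\big(\mu\theta^2-\theta(t-\mu)\big)\le2\exp\Big(-\frac{w^{10}}{4\mu}\Big)\le2\exp(-w^2/8).$$

If $t>w^{12}$, use Theorem 4.3 on the universe $[Q]$. It takes $t\log(Q/t)+O(t)$ bits. As $Qz\le4w^8$,

$$t\log(Q/t)\le\beta(t)-4t\log w+2t,\tag{3}$$

and the claim follows. ∎

For regular blocks we cannot afford a pointer, or even rounding to whole bits. Each additional key multiplies the allowed code size by $1/z=q_1/q_0$. We realize this factor exactly, by adding one digit in base $q_1$ and removing one in base $q_0$.

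**Lemma 5.3.** *A sequence of $N$ regular blocks can be stored within the sum of their budgets plus $O(w^2)$ bits and small tables. Given the index of a block in the sequence, rank and select in it take constant time.*

*Proof.* Let $G_1=4w^6$. For an integer $G_0$ fixed below, the *record* of a block with $t$ keys consists of a header, $G_0+t_+-t$ digits in base $q_0$, and $G_1+t-t_-$ digits in base $q_1$. The digits after the header take $Rz^{-t}$ values in all, where

$$R=q_0^{G_0+t_+}\,q_1^{G_1-t_-}$$

does not depend on $t$.

Let $G_0$ be the largest integer with $Z/R\ge2^{4w}$, so that $Z/R=2^{O(w)}$. We have $G_0\ge G_1$. Indeed, $\log Z\ge w^8$, whereas the choice $G_0=G_1$ gives $\log R\le\log(Rz^{-t_-})=O(w^7)$.

Give $H_t=\lceil(1+\delta)W(t)z^t/R\rceil$ consecutive header values to the count $t$. Lemma 3.4 embeds the code of Lemma 5.1 into the records with these headers, and $t$ is recovered from the header as in Lemma 3.5. By Lemma 5.1 with $y=z$, the number of header values is

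$$H=\sum_{t=t_-}^{t_+}H_t\le(1+\delta)(1+2^{-2w})\frac ZR+2w^5+1\le(1+2^{-w})\frac ZR .$$

The logarithms of the radices of a record therefore sum to $\log(HRz^{-t})\le\beta(t)+O(2^{-w})$.

Store the $N$ headers by (F5). Then, for $s\in\{0,1\}$, treat the digits in base $q_s$ as follows. The first $G_s$ digits of every record form an ordinary array. The remaining digits, at most $2w^5$ per record, form a partial function of the pair (record, position). Its domain lies in $[V]$, for a power of two $V\le4Nw^5\le2^w$.

The ordinary array has $NG_s\ge4Nw^6\ge V\log V$ entries, and $q_s>V^3$. So Lemma 3.6 stores the function together with $V\log V$ of these entries, without increasing the number of field elements. Append the other entries and store the result by (F5).

Every digit of every record can now be read in constant time. The total loss is $O(N2^{-w}+w^2)=O(w^2)$ bits. ∎

We can now prove the main result.

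*Proof of Theorem 3.1.* Part 1 follows from Theorem 4.3, since $n\log(m/n)\le B(n,m)$.

For part 2, let $N$ be the number of regular blocks, and assign them to the slots $0,\dots,N-1$ of Lemma 5.3. A regular block with index below $N$ keeps its index. The other regular blocks take the slots left free by irregular blocks, so the number of moved blocks is at most the number of irregular ones.

A dictionary (F2) records the slot of each moved block. For each irregular block, it records the number of keys, a pointer to the structure of Lemma 5.2, and the nearest nonempty block on either side. The dictionary takes $O(w)$ bits per irregular block, which the savings of Lemma 5.2 cover. By (2), the total space is $B(n,m)+O(w^8)$ bits plus the tables, and hence $B(n,m)+O(m^\alpha)$.

To answer $\mathtt{find}(a,b)$, search the blocks containing $a$ and $b$. If there are blocks strictly between them, consider the first of these. Either it is nonempty, or it is irregular and the dictionary gives the next nonempty block. If the nonempty block so found precedes the block of $b$, any of its keys is an answer. This takes constant time, and $\mathtt{report}$ follows as in Section 1.

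For predecessor search, only the blocks with $t>w^{12}$ keys need a different structure, since all others support rank and select. In such a block we store the keys in Elias-Fano form, put every $w$th key in the structure (F6), and index each group of $w$ keys by Lemma 3.3, sampling as in [14]. This takes $t\log(Q/t)+3t\log w+O(t)$ bits, which is still at most $\beta(t)-\Omega(w^2)$ by (3). Since $Qw/t\le m/n$, the search time is as claimed. If the block of the query contains no predecessor, we return the largest key of the nearest nonempty block to its left. ∎
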